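\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,dsfont,a4wide,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\1}{\mathds{1}}
\newcommand{\sg}{\boldsymbol{\sigma}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

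\title[Sharp tunneling estimates for magnetic Dirac systems]
{Sharp tunneling estimates for magnetic Dirac systems in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the planar Dirac operator $H=H_0+W$, where $H_0$ has a rotationally
symmetric magnetic field with vector potential $A(r)\sim r^\alpha$ and $W$ is a
matrix potential that is analytic in the angle. We show that states of bounded
energy obey exponential tunneling estimates as soon as
$\limsup\|W\|/A<1$, and we compute the allowed region and the decay rates.
Examples show that the threshold, the region and the rates are optimal. Without
analyticity the exponential estimates can fail, and we find the optimal
substitute. Improved bounds on the spreading of wave packets follow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\hypersetup{linkcolor=black}\tableofcontents}

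\section{Introduction}

Let $H_0$ be the massless Dirac operator on $L^2(\R^2,\C^2)$ with a rotationally
symmetric magnetic field whose vector potential grows like $A(r)\sim r^\alpha$,
$\alpha>0$. Throughout we write
\[
q=1+\alpha .
\]
The total angular momentum $J$ commutes with $H_0$, and a state of bounded energy
in the channel $J=m\gg1$ lives near the circle $r^q=m$. Now add a hermitian
matrix potential $W$ that breaks the symmetry. The channels of
\[
H=H_0+W
\]
are coupled, and little is known in general about its spectrum. One can still
ask whether the relation between radius and angular momentum survives on the
range of the spectral projection $\p_I(H)$ onto a bounded interval $I$. Bounds to
this effect are called tunneling estimates. They reduce the study of the
expected radius
\[
R_\vp(t)=\la \vp(t),|\bx|\vp(t)\ra,\qquad \vp(t)=e^{-itH}\vp,\quad \vp=\p_I(H)\vp,
\]
to that of the angular momentum, whatever the spectral type of $H$.

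The role of angular analyticity was discovered by Erd\H{o}s \cite{Er} in his work
on the Gaussian decay of magnetic eigenfunctions. Nakamura \cite{Na} and Sordoni
\cite{So} developed an approach by Agmon estimates in position and angular
momentum, which K\"onenberg and Stockmeyer \cite{KS} carried over to Dirac
eigenfunctions. Tunneling estimates for spectral projections were introduced by
C\'ardenas, Hundertmark, Stockmeyer and Vugalter \cite{CHSV} for magnetic
Schr\"odinger operators with analytic or Gevrey perturbations.

For Dirac operators the size of $W$ matters as well. If $W=V(r)$ is a radial
electric potential, the transition from confinement to continuous spectrum
takes place at $|V|=A$ \cite{SY}, and below it the dynamics is localized
\cite{BMST}. The closest work to ours, and to our knowledge the best result
without symmetry, is that of C\'ardenas, Pavez and Stockmeyer \cite{CPS}. They
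assume that the angular Fourier coefficients of $W$ satisfy
\begin{equation}\label{cps}
\|W_k(r)\|\le v(r)e^{-\beta|k|},\qquad
\coth(\beta/4)\,\limsup_{r\to\infty}\frac{v(r)}{A(r)}<1 .
\end{equation}
They conclude that, for some constants $C_1,C_2,\zeta_1,\zeta_2>0$, the $m$-th
channel of $\p_I(H)$ decays like $e^{-\zeta_1|m|}$ for $r\le C_1|m|^{1/q}$ and
like $e^{-\zeta_2r^q}$ for $r\ge C_2|m|^{1/q}$. Condition \eqref{cps} reaches the
radial threshold only in the limit $\beta\to\infty$. For
$V=\lambda r^\alpha\cos n\theta$ with $n\ge1$, for example, it forces
$|\lambda|<1/(2en)$.

Our main result, Theorem~\ref{thm:main}, removes this loss. It needs only
\begin{equation}\label{ours}
\limsup_{|\bx|\to\infty}\frac{\|W(\bx)\|}{A(|\bx|)}<1 ,
\end{equation}
together with a bound $W=O(A)$, of any size, in a complex strip of any width. In
fact only the electric potential and the tangential vector potential have to be
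small. The theorem also gives the admissible $C_1,C_2,\zeta_1,\zeta_2$ explicitly,
and they do not depend on the energy. Theorem~\ref{thm:rough} treats
non-analytic $W$ under the same threshold, and Theorem~\ref{thm:opt} shows that
both results are optimal. In the example above the two tunneling estimates hold,
for suitable constants, if and only if $|\lambda|<1$. As an application we get
$R_\vp(t)\lesssim t^{1/(q+p)}$ when the non-symmetric part of $W$ is of order
$r^{-p}$, for all $p\ge-\alpha$.

We use neither the comparison operator nor the Helffer--Sj\"ostrand formula of
\cite{CPS}, and we never square $H_0$. The proof rests on three observations.
\begin{enumerate}[leftmargin=*]
\item If $\vp=\p_I(H)\vp$, the suitably scaled sequence $(H^n\vp)_{n\ge0}$ solves
a single vector-valued Dirac equation. It can be handled like an eigenfunction.
\item In the variables $\log r$ and $\im\theta$ this equation is a symmetric
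hyperbolic system, and its energy inequality bounds $e^{yJ}\vp$ with the
correct exponent. Turning an elliptic equation into a hyperbolic one by
complexifying a variable is a classical idea of Lewy \cite{Le} and Garabedian
\cite{Ga}.
\item For certain magnetic perturbations, zero modes of Aharonov--Casher type
\cite{AC} travel along a single characteristic of the system and saturate the
inequality. We construct them with H\"ormander's $\bar\partial$-estimate \cite{Ho}.
\end{enumerate}

\smallskip
{\it Organization of the paper.} Section~\ref{sec:model} contains the model, the
theorems and their consequences. In Section~\ref{sec:prelim} we derive the
equation just mentioned and prove local bounds for it.
Theorems~\ref{thm:main}, \ref{thm:rough} and \ref{thm:opt} are proved in
Sections~\ref{sec:exp}, \ref{sec:rough} and \ref{sec:opt}. The dynamical bound is
proved in Appendix~\ref{app}.

\section{The model and main results}\label{sec:model}

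\subsection{The model}
Let $\cH=L^2(\R^2,\C^2)$, let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices,
and put $\sg=(\sigma_1,\sigma_2)$. In polar coordinates $(r,\theta)$, with unit
vectors $\be_r,\be_\theta$, we consider
\[
H_0=\sg\cdot(-i\nabla-A(r)\be_\theta),\qquad
W=V+\sg\cdot(a_r\be_r+a_\theta\be_\theta)+M\sigma_3 ,
\]
with real measurable coefficients. The operator
$J=-i\partial_\theta+\frac12\sigma_3$ has eigenvalues $m\in\Z+\frac12$ and
eigenprojections $P_m$. In the frame that rotates with $\theta$ the perturbation is
\[
\tW(r,\theta):=e^{i\theta\sigma_3/2}We^{-i\theta\sigma_3/2}
=V+a_r\sigma_1+a_\theta\sigma_2+M\sigma_3=\sum_{k\in\Z}W_k(r)e^{ik\theta}.
\]

\begin{condition}\label{c1}
There is $\alpha>0$ such that $A(r)/r^\alpha\to1$ as $r\to\infty$.
\end{condition}

Any other positive limit is reduced to $1$ by a dilation.

\begin{condition}\label{c2}
There are a function $v\ge0$ and a summable sequence $c_k\ge0$ such that:
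\begin{enumerate}[label=(\alph*)]
\item $\|W_k(r)\|\le c_kv(r)$ for all $r>0$ and $k\in\Z$;
\item $v(r)=O(r^\alpha)$ as $r\to\infty$;
\item $\sup_{0<R\le R_0}\int_R^{2R}(A^2+v^2)\,r\dd r<\infty$ for every $R_0>0$.
\end{enumerate}
\end{condition}

Both conditions are assumed from now on. We let $H$ be \emph{any} self-adjoint
extension of $H_0+W$ from $C_c^\infty(\R^2\setminus\{0\},\C^2)$. Locally square
integrable, Coulomb and Aharonov--Bohm singularities are all allowed by (c). We
fix $E>0$ and write $I=[-E,E]$ and $\p_I=\1_I(H)$.

We call $W$ \emph{analytic of width} $\beta\in(0,\infty]$ if
$\sum_kc_ke^{y|k|}<\infty$ for all $y<\beta$. This is the case if $\tW(r,\cdot)$
extends holomorphically to $|\im\theta|<\beta$ and is bounded there by $v(r)$.
With $\re X=\frac12(X+X^*)$, we then put
\begin{equation}\label{kappa}
\kappa(y)=\limsup_{r\to\infty}\ r^{-\alpha}\sup_{|\im\theta|=y}
\big\|\re\big(\sigma_2\tW(r,\theta)\big)\big\|,\qquad 0\le y<\beta .
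\end{equation}
By (a) and (b), the functions of $y$ under the $\limsup$ are locally Lipschitz,
uniformly for large $r$. So $\kappa$ is continuous, and the $\limsup$ is locally
uniform in $y$. The value at $y=0$ is defined without analyticity. It equals
\[
\kappa_0=\limsup_{|\bx|\to\infty}\frac{|V|+|a_\theta|}{A}
\ \le\ \limsup_{|\bx|\to\infty}\frac{\|W\|}{A}.
\]

\subsection{Main results}
Define $\Lambda:(-\beta,\beta)\to\R$ by $\Lambda(0)=0$ and
\begin{equation}\label{ode}
\frac{\mathrm d}{\mathrm dy}\Lambda(\pm y)=q\,|\Lambda(\pm y)|\pm1+\kappa(y),
\qquad 0\le y<\beta .
\end{equation}
Explicitly,
\begin{equation}\label{explicit}
\Lambda(\pm y)=\pm\int_0^ye^{\pm q(y-t)}\big(1\pm\kappa(t)\big)\dd t ,
\end{equation}
where the formula with the lower sign is valid as long as its right side stays
non-positive. The decay rates are
\[
\zeta_1^*(C)=\sup_{0<y<\beta}\big\{y-C^q\Lambda(y)\big\},\qquad
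\zeta_2^*(C)=\sup_{0<y<\beta}\big\{-\Lambda(-y)-C^{-q}y\big\}.
\]

\begin{theorem}\label{thm:main}
Let $W$ be analytic of width $\beta$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For all $|y|<\beta$ and $\ve>0$, the operator
$\exp\big(yJ-(\Lambda(y)+\ve)r^q\big)\p_I$ is bounded.
\item Let $0<C_1<(1+\kappa_0)^{-1/q}$. Then $\zeta_1^*(C_1)>0$, and for all
$\zeta_1<\zeta_1^*(C_1)$ we have the interior estimate
\begin{equation}\label{int}
\sum_m\big\|e^{\zeta_1|m|}\,\1_{[0,C_1|m|^{1/q}]}(r)\,P_m\p_I\big\|^2<\infty .
\end{equation}
\item Let $\kappa_0<1$ and $C_2>(1-\kappa_0)^{-1/q}$. Then $\zeta_2^*(C_2)>0$, and
for all $\zeta_2<\zeta_2^*(C_2)$ we have the exterior estimate
\begin{equation}\label{ext}
\sum_m\big\|e^{\zeta_2r^q}\,\1_{[C_2|m|^{1/q},\infty)}(r)\,P_m\p_I\big\|^2<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
(i) Hypothesis \eqref{cps} gives $\kappa_0\le\coth(\beta/2)\limsup v/A<1$, so
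Theorem~\ref{thm:main} contains the main theorem of \cite{CPS}. There $|j|$ and
$\la j\ra$, with $j=m-\frac12$, appear in place of $|m|$. This makes no
difference, because our conditions on the constants are open.

(ii) The field need not be close to a symmetric one. Every field
$B=b(\theta)r^{\alpha-1}$ with $b>0$ real-analytic is covered. After a dilation
it can be split so that $\kappa_0=(\max b-\min b)/(\max b+\min b)$.

(iii) If $\beta=\infty$ and $\kappa$ is constant, then with $h(t)=(t-1-\log t)/q$,
\[
\zeta_1^*(C_1)=h\big((1+\kappa_0)C_1^q\big),\qquad
\zeta_2^*(C_2)=C_2^{-q}\,h\big((1-\kappa_0)C_2^q\big).
\]
For a constant field $B$, $\kappa_0=0$ and $C_2\to\infty$, this is the Gaussian
rate $Br^2/4$ found for eigenfunctions in \cite{KS}.
\end{remark}

We turn to lower regularity. A \emph{weight} is a concave non-decreasing function
$\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. Weights are subadditive. We
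say that $W$ is \emph{of class} $\omega$ if $\sum_kc_ke^{\omega(|k|)}<\infty$. Either
$\omega$ grows linearly, and then $W$ is analytic, or $\omega(t)=o(t)$. The second
case includes the Gevrey classes, $\omega(t)=\beta t^\gamma$ with $\gamma<1$, and
finite smoothness, $\omega(t)=N\log(1+t)$.

\begin{theorem}\label{thm:rough}
Let $W$ be of class $\omega$, where $\omega(t)=o(t)$. Let $\mu_-<1-\kappa_0$ and
$\mu_+>1+\kappa_0$, and put
$d(r,m)=\operatorname{dist}\big(m,[\mu_-r^q,\mu_+r^q]\big)$. Then
$e^{\omega(d(r,J))}\p_I$ is bounded.
\end{theorem}

So the tails decay with the same weight as the Fourier coefficients of $W$. A
Gevrey version with a smaller threshold is indicated in \cite{CPS}. In the Gevrey
estimates of \cite{CHSV} for Schr\"odinger operators the radii scale like
$|m|^{\gamma/q}$. Here the classical scale $|m|^{1/q}$ is kept in every class.

In the next theorem $A=r^\alpha$ and $W$ is locally bounded. Then $H_0+W$ is
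essentially self-adjoint on $C_c^\infty(\R^2,\C^2)$ \cite{Ch}, and $H$ is its closure.

\begin{theorem}[Optimality]\label{thm:opt}\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \emph{Threshold and region.} Let $W=V=r^\alpha w(\theta)$ with $w\not\equiv0$
smooth, so that $\kappa_0=\max|w|$. If $C_1^{-q}<1+\kappa_0$, then \eqref{int}
fails for all $\zeta_1>0$. If $C_2^{-q}>1-\kappa_0$, then \eqref{ext} fails for all
$\zeta_2>0$. In particular, for analytic $w$, \eqref{ext} holds with some positive
constants if and only if $\max|w|<1$.
\item \emph{Rates.} Let $b(\theta)=\sum_{n\ge0}b_n\cos n\theta$, with $b_n\ge0$ and
$b(0)<1$, converge for $|\im\theta|<\beta$. If $\beta<\infty$, assume that
$b(iy)\to\infty$ as $y\uparrow\beta$. Put
\[
W^\pm=\mp\, b(\theta)\,r^\alpha\,\sg\cdot\be_\theta ,
\]
so that $\kappa(y)=b(iy)$. Then, for all $C_1,C_2>0$, \eqref{int} fails for $W^+$
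whenever $\zeta_1>\zeta_1^*(C_1)$, and \eqref{ext} fails for $W^-$ whenever
$\zeta_2>\zeta_2^*(C_2)$.
\item \emph{Width.} For every $\beta<\infty$ and $\kappa_0\in[0,1)$ there are
$W^\pm$, analytic of width $\beta$ and with $\kappa\equiv\kappa_0$, for which the
conclusion of (b) holds.
\item \emph{Regularity.} For every unbounded weight $\omega(t)=o(t)$ there is a $W$
of class $\omega$, with $\kappa_0=0$, such that \eqref{int} and \eqref{ext} fail for
all positive constants. Moreover $e^{(1+\ve)\omega(d(r,J))}\p_I$ is unbounded for
all $\ve>0$ and all $\mu_-<1<\mu_+$.
\end{enumerate}
\end{theorem}

\begin{remark}
The choice $b(\theta)=\lambda\sum_ke^{-\beta|k|+ik\theta}$ has the largest $\kappa$
among all $W$ with $\|W_k\|\le\lambda r^\alpha e^{-\beta|k|}$. Hence (b) determines
the best rates for the Fourier class of \cite{CPS}, whenever
$\lambda\coth(\beta/2)<1$. Part (c) does the same for perturbations bounded by
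$(\kappa_0+o(1))A$ in a strip. These are statements about classes, and an
individual $W$ may have better rates; see Remark~\ref{rem:el}. We do not decide
the endpoint cases $\zeta_i=\zeta_i^*$.
\end{remark}

\subsection{Consequences of the main results}
In this subsection we assume that $\kappa_0<1$ and that $\sum_kc_k|k|^N<\infty$
for all $N$. We write $\la x\ra=(1+x^2)^{1/2}$. By Theorem~\ref{thm:rough},
\begin{equation}\label{poly}
\la d(r,J)\ra^N\p_I\quad\text{is bounded for every }N .
\end{equation}

\begin{corollary}\label{cor:mom}
Let $\nu>0$, $0<\mu_-<1-\kappa_0$ and $\mu_+>1+\kappa_0$. There is $C$ such that,
for all $\vp\in\p_I\cH$,
\[
\mu_-^{\nu/q}\la\vp,r^\nu\vp\ra-C\|\vp\|^2\le\la\vp,|J|^{\nu/q}\vp\ra
\le\mu_+^{\nu/q}\la\vp,r^\nu\vp\ra+C\|\vp\|^2 .
\]
\end{corollary}

\begin{proof}
Define $d$ with admissible $\mu_-'>\mu_-$ and $\mu_+'<\mu_+$. Then
$\mu_-'r^q\le|m|+d$ and $|m|\le\mu_+'r^q+d$. Raise these to the power $\nu/q$, and
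use $(x+d)^{\nu/q}\le(1+\ve)x^{\nu/q}+C_\ve d^{\nu/q}$ and \eqref{poly}.
\end{proof}

\begin{corollary}\label{cor:dyn}
Suppose in addition that $C_c^\infty(\R^2,\C^2)$ is a core of $H$, and that for some
$p\ge-\alpha$ we have $\|W_k(r)\|\le c_k\la r\ra^{-p}$ for all $k\ne0$ and $r>0$.
For every $\nu>0$ there is $C$ such that, for all $\vp\in\p_I\cH$ and $t\in\R$,
\[
\la\vp(t),r^\nu\vp(t)\ra\le C\big(\la\vp,r^\nu\vp\ra+\la t\ra^{\nu/(q+p)}\|\vp\|^2\big).
\]
\end{corollary}

The exponent obtained in \cite{CPS} for perturbations of order $r^{-p}$ is
$\nu/(p-q)$, and it requires $p>q+\nu$. Corollary~\ref{cor:dyn} gives sub-ballistic
motion for all $p>-\alpha$, so even for growing perturbations. We do not claim
that its exponent is optimal.

\section{Preliminaries}\label{sec:prelim}

\subsection{An equation for states of bounded energy}
Put $r=e^s$; a prime denotes $\partial_s$. The map
$\psi\mapsto re^{i\theta\sigma_3/2}\psi(r\cos\theta,r\sin\theta)$ is unitary from
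$\cH$ onto $L^2(\R\times(0,2\pi),\C^2)$. It turns $J$ into $-i\partial_\theta$ with
antiperiodic boundary conditions, and $H_0+W$ into
\begin{equation}\label{polar}
r^{-1}\big[-i\sigma_1(\partial_s-\tfrac12)+\sigma_2(J-rA)\big]+\tW .
\end{equation}

Fix $\vp\in\p_I\cH$ and let $u$ be the image of the sequence
$\big((2E)^{-n}H^n\vp\big)_{n\ge0}$. Then
\[
u\in L^2(\R,\cK),\qquad \cK=L^2((0,2\pi),\C^2)\otimes\ell^2(\mathbb N_0),\qquad
\|u\|_{L^2}\le2\|\vp\| .
\]
The component $n=0$ of $u$ represents $\vp$, so it suffices to estimate $u$.
Moreover $Hu=2ESu$, where $S$ is the backward shift on $\ell^2(\mathbb N_0)$. On its
domain, $H$ acts as \eqref{polar} in the sense of distributions. Multiplying by
$r\sigma_2$ and using $\sigma_2\sigma_1=-i\sigma_3$, we get
\begin{equation}\label{eq}
Ju=\sigma_3u'+Nu,\qquad
N(s)=rA-r\sigma_2\tW+2Er\sigma_2S-\tfrac12\sigma_3 .
\end{equation}
At first this holds for each Fourier mode in $\theta$ separately. Since
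$Nu\in L^1_{\rm loc}(\R,\cK)$, the modes are locally absolutely continuous in $s$.
In Sections~\ref{sec:prelim}--\ref{sec:rough}, norms of $u(s)$ are taken in $\cK$, and
constants do not depend on $\vp$.

If $W$ is analytic and $|y|<\beta$, then $N_y:=e^{yJ}Ne^{-yJ}$ is obtained from $N$
by replacing $\theta$ with $\theta-iy$. The last two terms of $N$ are
$O(r)=o(r^q)$. Hence, by \eqref{kappa}, for every $\delta>0$ and $y_0<\beta$ there
is $s_0$ such that
\begin{equation}\label{ReN}
\pm\re N_{\pm y}(s)\le\big(\pm1+\kappa(y)+\delta\big)r^q,
\qquad s\ge s_0,\quad0\le y\le y_0 .
\end{equation}
For $y=0$ this holds without analyticity.

\subsection{Local bounds}

\begin{lemma}\label{lem:loc}
We have $u\in H^1_{\rm loc}(\R,\cK)$ and $Ju\in L^2_{\rm loc}(\R,\cK)$. If $W$ is of
class $\omega$, for any weight $\omega$, then for every $s_0$ there is $C$ such that
\[
\sup_{t\le s_0}\|e^{\omega(|J|)}u(t)\|^2
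+\int_{-\infty}^{s_0}\|e^{\omega(|J|)}u(t)\|^2\dd t\le C\|u\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Condition~\ref{c2} says that $W$ is of class $\omega=0$, so a weight is always
available. Put $\ell=1+2\omega(\frac12)$; then $\omega(|m|)\le\ell|m|$ for
$|m|\ge\frac12$. Fix $t\le s_0$ and let $\Delta=[t-2\ell-1,t+2\ell+1]$. Choose a
smooth $\chi$ supported in $\Delta$, equal to $1$ for $|s-t|\le2\ell$, with
$0\le\chi\le1$ and $|\chi'|\le2$. For $K>0$ put
\[
F(s,m)=\Big(1-\frac{|s-t|}{2\ell}\Big)_+\min\{\omega(|m|),K\}.
\]
Then $|F(s,m)-F(\tilde s,m)|\le\frac12|m||s-\tilde s|$ and
$|F(s,m+k)-F(s,m)|\le\omega(|k|)$. Write $F(s)=F(s,J)$. Summing the Fourier series
of $\tW$, we find that $\|N(s)\|$ and $\|e^{F(s)}N(s)e^{-F(s)}\|$ are at most
\[
n(s)=C\big(1+r+r|A|+rv\big).
\]
By Condition~\ref{c2}(c), $\|n\|_{L^2(\Delta)}$ is bounded uniformly in $t\le s_0$.

The function $w=\chi u$ satisfies
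\[
\sigma_3w'-Jw=f:=\sigma_3\chi'u-Nw,\qquad \|f\|_{L^1}\le C\|u\|_{L^2(\Delta)} .
\]
The operator on the left is diagonal in $m$ and in the spin index, and $w$ has
compact support. We integrate each scalar equation in the direction in which its
homogeneous solution decays. This gives
$w(s)=\int\mathcal G(s-\tilde s)f(\tilde s)\dd\tilde s$, where $\mathcal G(s)$ is
diagonal with entries of modulus at most $e^{-|m||s|}$. Thus
$\sup\|w\|\le C\|u\|_{L^2(\Delta)}$, and therefore $f\in L^2$. In each mode
$\|f_m\|_{L^2}^2=\|w_m'\|_{L^2}^2+m^2\|w_m\|_{L^2}^2$. This proves the first claim.

Let $X=\sup_s\|e^{F(s)}w(s)\|$, which is finite since $F\le K$. For $m_0\ge1$,
\[
\big\|\1_{\{|J|\ge m_0\}}e^{F(s)}w(s)\big\|
\le\int e^{-m_0|s-\tilde s|/2}\,\|e^{F(\tilde s)}f(\tilde s)\|\dd\tilde s .
\]
Since $F=0$ wherever $\chi'\neq0$, the Schwarz inequality yields
\[
X\le e^{\omega(m_0)}\sup\|w\|+C\|u\|_{L^2(\Delta)}+(2/m_0)^{1/2}\|n\|_{L^2(\Delta)}X .
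\]
Choose $m_0$, independent of $t$ and $K$, so that the last term is at most $X/2$.
Letting $K\to\infty$ we obtain $\|e^{\omega(|J|)}u(t)\|\le C\|u\|_{L^2(\Delta)}$. The
supremum bound follows at once, and the integral bound by Fubini's theorem.
\end{proof}

\section{Exponential decay and the proof of Theorem~\ref{thm:main}}\label{sec:exp}

In this section $W$ is analytic of width $\beta$.

\subsection{An energy estimate in the imaginary angle}
The following result does not use the behavior of $A$ and $v$ at infinity.

\begin{theorem}\label{thm:energy}
Fix a sign $\pm$ and $0<y_0<\beta$. Let $g\in C^1([s_0,\infty)\times[0,y_0])$ be
real, with $g(s,0)=0$. Assume that, as operators on $\cK$,
\begin{equation}\label{eik}
\pm\big(\sigma_3\,\partial_sg+\re N_{\pm y}\big)\le\partial_yg
\qquad\text{for }s\ge s_0,\ 0\le y\le y_0 .
\end{equation}
Then
\[
\int_{s_0}^\infty e^{-2g(s,y_0)}\|e^{\pm y_0J}u(s)\|^2\dd s\le C\|u\|_{L^2}^2 .
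\]
\end{theorem}

\begin{proof}
Pick $y_0<y_1<y_2<\beta$. Lemma~\ref{lem:loc} with $\omega(t)=y_2t$ shows that
$e^{y_1|J|}Ju$ and $e^{y_1|J|}Nu$ are locally in $L^2$. By \eqref{eq},
$e^{y_1|J|}u\in H^1_{\rm loc}(\R,\cK)$. Hence $y\mapsto u_y:=e^{\pm yJ}u$ is a smooth
map from $[0,y_0]$ to $H^1_{\rm loc}(\R,\cK)$. Applying $e^{\pm yJ}$ to \eqref{eq} we
obtain the symmetric hyperbolic system
\[
\partial_yu_y=\pm Ju_y=\pm\big(\sigma_3u_y'+N_{\pm y}u_y\big).
\]
Introduce the density and the current
\[
\rho=e^{-2g}\|u_y\|^2,\qquad \iota=e^{-2g}\la u_y,\sigma_3u_y\ra_\cK ,
\]
and note that $|\iota|\le\rho$. By \eqref{eik},
\[
\partial_y\rho\mp\partial_s\iota
=2e^{-2g}\big\la u_y,\big(-\partial_yg\pm\sigma_3\partial_sg\pm\re N_{\pm y}\big)u_y\big\ra_\cK\le0 .
\]
For $L>s_0+y_0$ put $\mathcal E(y)=\int_{s_0}^{L-y}\rho(s,y)\dd s$. Then
\[
\mathcal E'(y)\le-\rho(L-y,y)\pm\iota(L-y,y)\mp\iota(s_0,y)\le\rho(s_0,y).
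\]
The right side is at most $C\|u\|_{L^2}^2$ by Lemma~\ref{lem:loc}, and
$\mathcal E(0)\le\|u\|_{L^2}^2$. Integrate over $[0,y_0]$ and let $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
(i) We prove the claim at $\pm y_0$, where $0<y_0<\beta$; the case $y=0$ is
trivial. Let $\Lambda_\delta$ solve \eqref{ode} with $\kappa+\delta$ in place of
$\kappa$. By Gronwall's lemma we can choose $\delta>0$ so that
$\Lambda_\delta(\pm y_0)\le\Lambda(\pm y_0)+\ve$. Take $s_0$ from \eqref{ReN} and set
$g(s,y)=\Lambda_\delta(\pm y)e^{qs}$. Then
\[
\partial_yg=|\partial_sg|+\big(\pm1+\kappa(y)+\delta\big)r^q ,
\]
so \eqref{eik} holds, and Theorem~\ref{thm:energy} controls the region $s\ge s_0$.
For $s\le s_0$ the function $r^q$ is bounded, and Lemma~\ref{lem:loc} applies with
$\omega(t)=y_0t$. This proves (i).

As a consequence, for every radial function $f$,
\begin{equation}\label{cheb}
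\|f(r)P_m\p_I\|\le C_{y,\ve}\ \sup_{r>0}\ |f(r)|\,e^{-ym+(\Lambda(y)+\ve)r^q}.
\end{equation}

(ii) As $y\downarrow0$ we have $\Lambda(\pm y)=(\pm1+\kappa_0)y+o(y)$. This gives the
positivity of $\zeta_1^*(C_1)$ and $\zeta_2^*(C_2)$ in the stated ranges. Choose
$y\in(0,\beta)$ and $\ve>0$ such that
\[
\eta:=y-C_1^q(\Lambda(y)+\ve)-\zeta_1>0 .
\]
Comparing the two equations \eqref{ode} shows that $|\Lambda(-y)|\le\Lambda(y)$. Apply
\eqref{cheb} at $y$ if $m>0$, and at $-y$ if $m<0$. The $m$-th norm in \eqref{int} is
then at most $Ce^{-\eta|m|}$.

(iii) Choose $y\in(0,\beta)$ and $\ve>0$ such that
\[
\eta:=-\Lambda(-y)-\ve-C_2^{-q}y-\zeta_2>0 .
\]
If $r^q\ge C_2^q|m|$, then
$\zeta_2r^q+ym+(\Lambda(-y)+\ve)r^q\le-\eta r^q\le-\eta C_2^q|m|$. By \eqref{cheb} at
$-y$, the $m$-th norm in \eqref{ext} is at most $Ce^{-\eta C_2^q|m|}$. \qed

\begin{remark}\label{rem:el}
If $W=V$ is purely electric, then $\re(\sigma_2\tW)=\sigma_2\re V$ anticommutes
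with $\sigma_3$. The same proof then gives (i) with $q|\Lambda|+\kappa$ replaced in
\eqref{ode} by the smaller quantity $(q^2\Lambda^2+\kappa^2)^{1/2}$.
\end{remark}

\section{Proof of Theorem~\ref{thm:rough}}\label{sec:rough}

This is an Agmon estimate with weights in $r$ and $J$, as in \cite{Na,CHSV}, but
carried out for the first order equation \eqref{eq}.

Put $d_\pm=\big(\pm(m-\mu_\pm r^q)\big)_+$. Since $d=\max\{d_+,d_-\}$, we may treat
each sign separately. Choose $\delta>0$ with $\pm\mu_\pm\ge\pm1+\kappa_0+4\delta$.
Choose $s_0$ so that, for $s\ge s_0$, \eqref{ReN} holds at $y=0$, $v\le Cr^\alpha$
and $q/2\le\delta r^q$. For $L,K>0$ define
\[
F(s,m)=\min\{\omega(L+d_\pm)-\omega(L),\,K\},\qquad Q(s)=e^{F(s,J)}-1 .
\]
By concavity, $\omega$ is Lipschitz on $[L,\infty)$ with constant
$\ell_L=\omega(L)/L$, and $\ell_L\to0$ as $L\to\infty$. Therefore
\[
|\partial_sF|\le q|\mu_\pm|\ell_Lr^q,\qquad
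|F(s,m+k)-F(s,m)|\le\min\{\omega(|k|),\ell_L|k|\}.
\]
The only term of $N$ that does not commute with $Q$ is $r\sigma_2\tW$. So
\[
\|[Q,N]e^{-F}\|\le rv\sum_kc_k\big(e^{\min\{\omega(|k|),\ell_L|k|\}}-1\big).
\]
The sum tends to zero as $L\to\infty$, by dominated convergence. We can thus fix
$L$, independent of $K$, such that
\begin{equation}\label{small}
\|Q'u\|+\|[Q,N]u\|\le\tfrac\delta2r^q\|e^Fu\|
\le\tfrac\delta2r^q\big(\|Qu\|+\|u\|\big),\qquad s\ge s_0 .
\end{equation}

By Lemma~\ref{lem:loc}, the function $\iota(s)=r^{-q}\la Qu,\sigma_3Qu\ra_\cK$ is
locally absolutely continuous. From \eqref{eq},
\[
\tfrac12\iota'=r^{-q}\re\big\la Qu,\ (J-N-\tfrac q2\sigma_3)Qu-[Q,N]u+\sigma_3Q'u\big\ra_\cK .
\]
On the range of $Q(s)$ we have $\pm J\ge\pm\mu_\pm r^q$. Hence \eqref{ReN} and
\eqref{small} give, for $s\ge s_0$,
\[
\pm\tfrac12\iota'\ge2\delta\|Qu\|^2-\tfrac\delta2\|Qu\|\big(\|Qu\|+\|u\|\big)
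\ge\delta\big(\|Qu\|^2-\|u\|^2\big).
\]
As $Q$ is bounded, $\iota$ is integrable on $[s_0,\infty)$, so it tends to zero along
a sequence going to infinity. Integration yields
\[
\int_{s_0}^\infty\|Qu\|^2\dd s\le\|u\|_{L^2}^2+\frac{|\iota(s_0)|}{2\delta}.
\]
For $s\le s_0$ we have $F\le\omega(d_\pm)\le\omega(|m|)+C$. So Lemma~\ref{lem:loc}
bounds both $|\iota(s_0)|$ and $\int_{-\infty}^{s_0}\|Qu\|^2\dd s$ by
$C\|u\|_{L^2}^2$, uniformly in $K$. Let $K\to\infty$ and use
$\omega(d_\pm)\le\omega(L+d_\pm)$. \qed

\section{Proof of the optimality theorem}\label{sec:opt}

In this section $A=r^\alpha$ and $\p_0=\1_{\{0\}}(H)\le\p_I$. By essential
self-adjointness, every square integrable distributional solution of $H\psi=0$ on
$\R^2$ lies in the range of $\p_0$.

\subsection{The threshold: proof of (a)}
Let $|\mu-1|<\kappa_0$, and pick $\theta_0$ with $|w(\theta_0)|>|\mu-1|$. Near the
point $r=1$, $\theta=\theta_0$, the method of characteristics gives a smooth real
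solution of
\[
\partial_r\phi=\big(V^2-(r^{-1}\partial_\theta\phi-A)^2\big)^{1/2},\qquad
\phi(1,\theta)=\mu\theta .
\]
There $|\nabla\phi-A\be_\theta|=|V|\ne0$. So the matrix
$\sg\cdot(\nabla\phi-A\be_\theta)+V$ has a one-dimensional kernel that depends
smoothly on the point. Given $\delta>0$, choose a smooth spinor $\xi$ with values in
this kernel and $\|\xi\|=1$. We take its support so small that $r\ge\frac12$ and
$|r^{-q}\partial_\theta\phi-\mu|\le\delta$ on it. By homogeneity, the normalized
states $\psi_R(\bx)=R^{-1}e^{iR^q\phi(\bx/R)}\xi(\bx/R)$ satisfy
\[
\|H\psi_R\|=O(R^{-1}),\qquad\|(r^{-q}J-\mu)\psi_R\|\le\delta+O(R^{-q}).
\]
Let $\Pi_R$ be the projection onto $\{r\ge R/2,\ |r^{-q}J-\mu|\le2\delta\}$. Then
$\|(1-\p_I)\psi_R\|\to0$, and $\|\Pi_R\psi_R\|^2\ge\frac34-o(1)$ by Chebyshev's
inequality. Hence $\|\Pi_R\p_I\|$ does not tend to zero as $R\to\infty$.

If $C_1^{-q}<1+\kappa_0$, we can choose $\mu$ and $\delta$ with
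$\mu-2\delta>C_1^{-q}$. If $C_2^{-q}>1-\kappa_0$, we can choose them with
$|\mu|+2\delta<C_2^{-q}$. In the first case \eqref{int}, and in the second
\eqref{ext}, would imply $\|\Pi_R\p_I\|\to0$. \qed

\subsection{A lower bound from zero modes}
We use the following case of \cite[Theorem 4.4.2]{Ho}. If $\phi$ is subharmonic on
$\C$ and $\int|h|^2e^{-2\phi}<\infty$, then there is $w$ with
\begin{equation}\label{horm}
\partial_{\bar z}w=h,\qquad\int|w|^2e^{-2\phi}(1+|z|^2)^{-2}\le\int|h|^2e^{-2\phi}.
\end{equation}
Put $p_m(R)=\|\1_{[R,R+1]}(r)P_m\p_0\|$.

\begin{lemma}\label{lem:low}
Let $W=W^\pm$ be as in Theorem~\ref{thm:opt}(b), and let $0<\pm y<\beta$. For the
lower sign assume that $\Lambda<0$ on $[y,0)$. Put $\mu=\Lambda'(y)$. Then there are
$m_R$ such that, as $R\to\infty$,
\[
m_R/R^q\to\mu,\qquad p_{m_R}(R)\ge\exp\big(-(y\mu-\Lambda(y)+o(1))R^q\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: zero modes.} Write $a=1\pm b=\sum_na_ne^{in\theta}$. On the real axis
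$a\ge1-b(0)>0$. A spinor $(\psi,0)$ is annihilated by $H$ if
\begin{equation}\label{zero}
(\partial_s+i\partial_\theta)\psi=-r^qa(\theta)\psi .
\end{equation}
Define
\[
\Xi=r^q\sum_{n\ne q}\frac{a_n}{q-n}e^{in\theta}+a_q\,r^qe^{iq\theta}\log r ,
\]
where the last term is present only for integer $q$. Then $\Xi\in C^1(\R^2)$,
$\nabla\Xi=O(r^\alpha(1+|\log r|))$ and $(\partial_s+i\partial_\theta)\Xi=r^qa$. So
$\psi=f(z)e^{-\Xi}$, with $z=re^{i\theta}$, solves \eqref{zero} for every entire $f$.
Moreover $\Delta\re\Xi=qa(\theta)r^{q-2}$. Hence $\phi=\re\Xi-\ve r^q$ is subharmonic
for all small $\ve>0$. Fix such an $\ve$; the terms $o(R^q)$ below may depend on it.

Let $z_0=Re^y$. Let $\chi$ be a translate of a fixed smooth function, with $\chi=1$
for $|z-z_0|\le\frac12$ and $\chi=0$ for $|z-z_0|\ge1$. Solve \eqref{horm} with
$h=\partial_{\bar z}\chi/(z-z_0)$, and put
\[
f=\chi-(z-z_0)w,\qquad\psi=fe^{-\Xi}.
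\]
Then $f$ is entire. On the unit disc about $z_0$ we have $\phi=\phi(z_0)+o(R^q)$, so
both sides of the inequality in \eqref{horm} are at most $e^{-2\phi(z_0)+o(R^q)}$.
Since $|\psi|=|f|e^{-\phi}e^{-\ve r^q}$, it follows that
$\|\psi\|\le e^{-\phi(z_0)+o(R^q)}$.

On $|z-z_0|<\frac12$ the function $w$ is holomorphic, with $L^2$ norm at most
$e^{o(R^q)}$. By the mean value property, $|w|\le e^{o(R^q)}$ on $|z-z_0|\le\frac14$.
Thus $|f|\ge\frac12$ on a disc about $z_0$ of radius $e^{-o(R^q)}$. On that disc
\begin{equation}\label{peak}
|\psi|\ge e^{-\ve z_0^q-o(R^q)}\|\psi\| .
\end{equation}

\emph{Step 2: transport.} The function $\psi(r,\theta)$ is holomorphic in
$|\im\theta|<\beta$, and \eqref{zero} continues to hold there. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\psi(re^{y-t},-it)
=r^qe^{q(y-t)}a(-it)\,\psi(re^{y-t},-it).
\]
Here $a(-it)=1\pm\kappa(|t|)$. Integrating from $0$ to $y$ and using
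\eqref{explicit}, we find
\[
\psi(r,-iy)=e^{\Lambda(y)r^q}\psi(re^y,0).
\]
If $\psi=\sum_j\psi_j(r)e^{ij\theta}$, the left side is $\sum_je^{jy}\psi_j(r)$, and
the $j$-th mode of $(\psi,0)$ lies in the range of $P_{j+1/2}$. Take norms in
$L^2([R,R+1],r\dd r)$ and use \eqref{peak}. As $\ve$ is arbitrary, we obtain
\begin{equation}\label{mgf}
\sum_me^{ym}p_m(R)\ge e^{(\Lambda(y)-o(1))R^q}.
\end{equation}

\emph{Step 3: the dominant channels.} We argue as in the G\"artner--Ellis theorem
\cite{DZ}. Let $\delta>0$. By \eqref{cheb} at $y+\eta$, with $\eta>0$ small, the terms
of \eqref{mgf} with $m>(\mu+\delta)R^q$ contribute at most
\[
\exp\big((\Lambda(y+\eta)-\eta\mu-\eta\delta+o(1))R^q\big).
\]
Since $\Lambda(y+\eta)-\eta\mu=\Lambda(y)+o(\eta)$, this is exponentially smaller than
the right side of \eqref{mgf} for small $\eta$. The terms with $m<(\mu-\delta)R^q$ are
handled in the same way at $y-\eta$. Only $O(R^q)$ terms remain, so one of them is
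at least $e^{(\Lambda(y)-o(1))R^q}$. The lemma follows by letting $\delta\to0$ slowly
as $R\to\infty$.
\end{proof}

\subsection{The rates: proof of (b) and (c)}
Put $\cI_\pm(\mu)=\sup_{0<\pm y<\beta}\{y\mu-\Lambda(y)\}$. Then
\[
\zeta_1^*(C)=C^q\,\cI_+(C^{-q}),\qquad\zeta_2^*(C)=\cI_-(C^{-q}).
\]
For $y>0$, \eqref{ode} gives $\Lambda(y)\ge(e^{qy}-1)/q$ and $\Lambda(-y)\ge-1/q$. So
the functions $\cI_\pm$ are finite on $(0,\infty)$. They are non-negative and convex,
hence continuous there. In our examples $\kappa\ge\kappa_0$, which gives
$\Lambda(\pm y)\ge(\pm1+\kappa_0)y$ and $\cI_\pm(1\pm\kappa_0)=0$.

We claim that for $W^+$ and every $\mu>1+\kappa_0$, and for $W^-$ and every
$0<\mu<1-\kappa_0$, there are $m_R$ with
\begin{equation}\label{star}
m_R/R^q\to\mu,\qquad p_{m_R}(R)\ge e^{-(\cI_\pm(\mu)+o(1))R^q}.
\end{equation}
This implies (b) and (c). Indeed, if $\zeta_1>\zeta_1^*(C_1)$, take $\mu$ slightly
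larger than $\max\{C_1^{-q},1+\kappa_0\}$, so that $\cI_+(\mu)<\zeta_1\mu$. For large
$R$ we have $R+1\le C_1m_R^{1/q}$, so the $m_R$-th term of \eqref{int} tends to
infinity. If $\zeta_2>\zeta_2^*(C_2)$, take $\mu$ slightly smaller than
$\min\{C_2^{-q},1-\kappa_0\}$, so that $\cI_-(\mu)<\zeta_2$. Then the $m_R$-th term of
\eqref{ext} tends to infinity.

\emph{Proof of \eqref{star} in case (b).} It suffices to find $y$ as in
Lemma~\ref{lem:low} with $\Lambda'(y)=\mu$. On $(0,\beta)$ the continuous function
$\Lambda'=q\Lambda+1+\kappa$ runs from $1+\kappa_0$ to infinity. This settles the
upper sign. For the lower sign, $\Lambda'(-t)=1-\kappa(t)-q|\Lambda(-t)|$ starts at
$1-\kappa_0>\mu$. As long as it exceeds $\mu$ we have $\Lambda(-t)\le-\mu t$, and so
$\Lambda'(-t)\le1-\kappa(t)-q\mu t$. This bound tends to $-\infty$ as $t\uparrow\beta$.
Hence there is a first $t$ with $\Lambda'(-t)=\mu$, and we take $y=-t$.

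\emph{Proof of \eqref{star} in case (c).} Let $H^\pm$ be the rotationally symmetric
operators given by $b\equiv\kappa_0$ in (b). For them
$\Lambda(y)=(1\pm\kappa_0)(e^{qy}-1)/q$ for all $\pm y>0$. Let $\vartheta(r)$ be smooth,
zero near $0$ and equal to $1$ for $r\ge1$, and put
\[
\Gamma=\pm2\,\vartheta(r)\sum_{n\ge1}\frac{e^{-\beta n}}{n}\sin n\theta,\qquad
H=e^{i\Gamma}H^\pm e^{-i\Gamma}=H^\pm-\sg\cdot\nabla\Gamma .
\]
The resulting perturbation is analytic of width $\beta$, with $\kappa\equiv\kappa_0$.
For $r\ge1$,
\[
e^{i\Gamma}=\frac{1-e^{-\beta\mp i\theta}}{1-e^{-\beta\pm i\theta}},
\]
whose Fourier coefficient of index $\pm n$ is $(1-e^{-2\beta})e^{-\beta n}$ for
$n\ge0$. Since $P_m$ commutes with $H^\pm$, we get for $R\ge1$
\[
p_{m\pm n}(R)\ge(1-e^{-2\beta})\,e^{-\beta n}\,p_m^\pm(R),
\]
where $p_m^\pm$ refers to $H^\pm$. Write $\mu=\Lambda'(y)$ with $\pm y>0$. If
$|y|<\beta$, apply Lemma~\ref{lem:low} to $H^\pm$ and take $n=0$. Otherwise apply it at
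$\pm\beta$. With $\mu'=\Lambda'(\pm\beta)$ we have $\pm(\mu-\mu')\ge0$, and we take
$n=\lfloor|\mu-\mu'|R^q\rfloor$. The resulting rate is
\[
\pm\beta\mu'-\Lambda(\pm\beta)+\beta|\mu-\mu'|=\pm\beta\mu-\Lambda(\pm\beta)\le\cI_\pm(\mu),
\]
as required. \qed

\subsection{Regularity: proof of (d)}
Let $\psi_j$ be the normalized zero mode of $H_0$ proportional to
$(z^je^{-r^q/q},0)$. It has $J=j+\frac12$. Under $|\psi_j|^2$ the variable $2r^q/q$ has
a Gamma distribution of shape $(2j+2)/q$. So the mass of $\psi_j$ in
$\{j/2\le r^q\le2j\}$ tends to $1$ as $j\to\infty$.

Choose positive integers $j_n$ with $j_{n+1}\ge16nj_n$ and $\omega(j_n)\ge n^2$. Put
$k_n=j_n$ for odd $n$ and $k_n=nj_n$ for even $n$, and let
$t_n=2^{-n}e^{-\omega(k_n)}$. Take a real $\vartheta\in C_c^\infty((\frac14,4))$ with
$\vartheta=1$ on $[\frac12,2]$, and define
\[
\Gamma=\sum_nt_n\,\vartheta(r^q/j_n)\cos k_n\theta,\qquad W=-\sg\cdot\nabla\Gamma .
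\]
The terms have disjoint supports, and $\|W_{\pm k_n}(r)\|\le Cnt_nr^\alpha$. Hence $W$
is of class $\omega$ and $\kappa_0=0$.

The states $e^{i\Gamma}\psi_{j}$ are zero modes of $H$. On
$\Omega_n=\{j_n/2\le r^q\le2j_n\}$, the Fourier coefficients of $e^{i\Gamma}$ of index
$\pm k_n$ equal $it_n/2+O(t_n^2)$. Therefore, for large $n$,
\[
\|\1_{\Omega_n}P_m\p_0\|\ge t_n/4,\qquad m=j_n+\tfrac12\pm k_n .
\]
Note that $t_n=e^{-o(k_n)}$. For odd $n$ take $m=\frac12$; this contradicts
\eqref{ext}. For even $n$ take $m=(n+1)j_n+\frac12$; this contradicts \eqref{int}. In the
latter case $d(r,m)\ge(1-o(1))k_n$ on $\Omega_n$, so
$\omega(d)\ge(1-o(1))\omega(k_n)$ by concavity. Thus, for large even $n$,
\[
t_ne^{(1+\ve)\omega(d)}\ge2^{-n}e^{\ve\omega(k_n)/2}\ge2^{-n}e^{\ve n^2/2}
\]
on $\Omega_n$, and the right side tends to infinity. \qed

\appendix
\section{Proof of Corollary~\ref{cor:dyn}}\label{app}

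As in \cite{CHSV}, we combine Heisenberg's equation with the tunneling estimates.
Put $a=\nu/q$ and $\gamma=1+p/q>0$. For $1\le T\le K$ let
\[
f(x)=\big(\min\{\max\{T,|x|\},K\}\big)^a,\qquad h(x)=f(x)\la x\ra^{p/q}.
\]
Constants below do not depend on $T$ and $K$. Since $f'=0$ on $(-T,T)$, we have
$|f'|\le CT^{-\gamma}h$. Also $h(x)\le C\la x-\tilde x\ra^Ch(\tilde x)$. Hence
\begin{equation}\label{diff}
|f(m+k)-f(m)|\le C\la k\ra^CT^{-\gamma}\sqrt{h(m)h(m+k)}.
\end{equation}

The operator $f(J)$ is a constant plus a finite combination of the $P_m$. So it
preserves $C_c^\infty(\R^2,\C^2)$, and there it commutes with the rotationally
symmetric part of $H$. For $\psi$ in this space, with radial components $\psi_m$,
\[
2\,|\im\la H\psi,f(J)\psi\ra|\le\sum_{m,k}c_k\,|f(m+k)-f(m)|
\int_0^\infty\la r\ra^{-p}|\psi_{m+k}||\psi_m|\,r\dd r .
\]
By the core property this extends to compactly supported $\psi\in\mathcal D(H)$.
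It then extends to all of $\mathcal D(H)$, because radial cut-offs converge in the
graph norm and do not increase the right side. With \eqref{diff} and the Schwarz
inequality, $X(t)=\la\vp(t),f(J)\vp(t)\ra$ therefore satisfies
\[
|X'(t)|\le CT^{-\gamma}\big\la\vp(t),\la r\ra^{-p}h(J)\vp(t)\big\ra .
\]

Fix $\mu_\pm$ as in Corollary~\ref{cor:mom}. If
$\frac12\mu_-r^q\le|m|\le2\mu_+r^q$, then $\la r\ra^{-p}h(m)\le Cf(m)$. Otherwise
$|m|+r^q\le Cd(r,m)$, and so $\la r\ra^{-p}h(m)\le CT^a\la d\ra^C$. Using \eqref{poly}
and $X(t)\ge T^a\|\vp\|^2$, we obtain $|X'|\le CT^{-\gamma}X$. For given $t$ choose
$T=\la t\ra^{1/\gamma}$. Gronwall's lemma gives $X(t)\le CX(0)$, and letting
$K\to\infty$ we find
\[
\la\vp(t),|J|^a\vp(t)\ra\le C\big(\la\vp,|J|^a\vp\ra+\la t\ra^{a/\gamma}\|\vp\|^2\big).
\]
Since $a/\gamma=\nu/(q+p)$, Corollary~\ref{cor:mom} finishes the proof. \qed

\begin{thebibliography}{99}

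\bibitem{AC} Y.~Aharonov and A.~Casher, \emph{Ground state of a spin-$\frac12$
charged particle in a two-dimensional magnetic field}, Phys. Rev. A \textbf{19}
(1979), 2461--2462.

\bibitem{BMST} J.-M.~Barbaroux, J.~Mehringer, E.~Stockmeyer and A.~Taarabt,
\emph{Dynamical localization of Dirac particles in electromagnetic fields with
dominating magnetic potentials}, arXiv:1504.04077.

\bibitem{CHSV} E.~C\'ardenas, D.~Hundertmark, E.~Stockmeyer and S.~Vugalter,
\emph{On the asymptotic dynamics of 2-D magnetic quantum systems}, Ann. Henri
Poincar\'e \textbf{22} (2021); arXiv:2006.00134.

\bibitem{CPS} E.~C\'ardenas, B.~Pavez and E.~Stockmeyer, \emph{Tunneling estimates
for two-dimensional perturbed magnetic Dirac systems}, arXiv:2401.00304.

\bibitem{Ch} P.~R.~Chernoff, \emph{Schr\"odinger and Dirac operators with singular
potentials and hyperbolic equations}, Pacific J. Math. \textbf{72} (1977), 361--382.

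\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and
Applications}, 2nd ed., Springer, 1998.

\bibitem{Er} L.~Erd\H{o}s, \emph{Gaussian decay of the magnetic eigenfunctions},
Geom. Funct. Anal. \textbf{6} (1996), 231--248.

\bibitem{Ga} P.~R.~Garabedian, \emph{Partial Differential Equations}, Wiley, 1964.

\bibitem{Ho} L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several
Variables}, 3rd ed., North-Holland, 1990.

\bibitem{KS} M.~K\"onenberg and E.~Stockmeyer, \emph{Localization of two-dimensional
massless Dirac fermions in a magnetic quantum dot}, J. Spectr. Theory \textbf{2}
(2012); arXiv:1111.4549.

\bibitem{Le} H.~Lewy, \emph{Neuer Beweis des analytischen Charakters der L\"osungen
elliptischer Differentialgleichungen}, Math. Ann. \textbf{101} (1929), 609--619.

\bibitem{Na} S.~Nakamura, \emph{Gaussian decay estimates for the eigenfunctions of
magnetic Schr\"odinger operators}, Comm. Partial Differential Equations
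\textbf{21} (1996), 993--1006.

\bibitem{SY} K.~M.~Schmidt and O.~Yamada, \emph{Spherically symmetric Dirac operators
with variable mass and potentials infinite at infinity}, Publ. Res. Inst. Math.
Sci. \textbf{34} (1998), 211--227.

\bibitem{So} V.~Sordoni, \emph{Gaussian decay for the eigenfunctions of a
Schr\"odinger operator with magnetic field constant at infinity}, Comm. Partial
Differential Equations \textbf{23} (1998), 223--242.

\end{thebibliography}

\end{document}
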